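\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of global regularity]{A short proof of global regularity for nonlinear systems with symmetric gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Behn and Diening on second-order regularity up to the boundary for elliptic systems of Orlicz growth that depend on the symmetric gradient. The proof consists of one integral identity and one comparison of energies. It needs no localization, no difference quotients and no approximating nonlinear systems. It also lowers the required regularity of the boundary from $C^{2,1}$ to $C^{1,1}$.
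\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the boundary regularity of solutions to the Dirichlet problem
\begin{equation}\label{eq:p-system}
\begin{aligned}
-\divergence\big((\delta+|\eps u|)^{p-2}\eps u\big)&=f &&\text{in }\Omega,\\
u&=0 &&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
a model problem from plasticity. The unknown $u$ is a vector field on a bounded domain $\Omega\subset\R^n$, its symmetric gradient is $\eps u\coloneqq\frac12(\nabla u+(\nabla u)^T)$, and $1<p<\infty$ and $\delta\ge0$ are parameters. The solution minimizes the energy
\begin{equation}\label{eq:J}
J(v)\coloneqq\int_\Omega\phi(|\eps v|)-f\cdot v\,dx
\end{equation}
with $\phi(t)=\int_0^t(\delta+s)^{p-2}s\,ds$. The natural second-order regularity statement is that
\[
V(\eps u)\coloneqq(\delta+|\eps u|)^{\frac{p-2}{2}}\eps u
\]
belongs to $W^{1,2}(\Omega)$.

We recall how this statement was reached. Seregin and Shilkin~\cite{SS97} treated flat boundaries for $p\le2$ and $\delta>0$. Berselli and R\r{u}\v{z}i\v{c}ka treated $C^{2,1}$-domains, first for $p\le2$ and $\delta\ge0$ in~\cite{BR20}, then for $p>2$ and $\delta>0$ in~\cite{BR22}. Behn and Diening~\cite{BD23} obtained it for all $p$ and $\delta$, and more generally for every uniformly convex N-function~$\phi$. For recent interior results we refer to~\cite{ISSV26} and to the work of Behn, Cianchi, Diening and Peng discussed there.

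The proof in~\cite{BD23} has two parts. For the a priori estimate the boundary is flattened locally, tangential, mixed and normal derivatives are bounded in turn, and the local bounds are patched together. To justify these computations, $\phi$ is truncated at zero and at infinity, $f$ is replaced by a Lipschitz truncation, and the regularity theorem of~\cite{BR20} is applied to the resulting nonlinear systems, whose solutions are then shown to converge.

We replace both parts by short global arguments. The general result is Theorem~\ref{thm:main}. For~\eqref{eq:p-system} it takes the following form.

\begin{theorem}\label{thm:p}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded $C^{1,1}$-domain, $1<p<\infty$, $\delta\ge0$ and $f\in W^{1,p'}_0(\Omega)$. The unique weak solution $u$ of~\eqref{eq:p-system} satisfies $V(\eps u)\in W^{1,2}(\Omega)$ and
\[
\|V(\eps u)\|_{W^{1,2}(\Omega)}^2\le c(n,p,\Omega)\big(\|f\|_{W^{1,p'}(\Omega)}^{p'}+\delta^p\big),
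\]
where the term $\delta^p$ can be omitted if $p\ge2$. Consequently, $u\in W^{1+\frac2p,p}(\Omega)$ if $p\ge2$. If $p<2$, then $u\in W^{2,\frac{np}{n+p-2}}(\Omega)$ for $n\ge3$, and $u\in W^{2,r}(\Omega)$ for all $r<2$ for $n=2$.
\end{theorem}

For $p<2$ the wording differs from that of \cite[Theorem~1.1]{BD23} in the term $\delta^p$ and in the case $n=2$. The reasons are given in Remark~\ref{rem:wording}. Theorem~\ref{thm:main} contains the main theorem of~\cite{BD23} without any change.

Our first step is to construct a scalar linear elliptic operator $L$ such that
\begin{equation}\label{eq:idea}
\|V(\eps v)\|_{W^{1,2}(\Omega)}^2\lesssim-\int_\Omega A(\eps v):\eps(Lv)\,dx+C\int_\Omega\phi(|\eps v|)\,dx
\end{equation}
for all regular $v$ with $v=Lv=0$ on $\partial\Omega$. Here $A(\eps v)$ is the stress, see~\eqref{eq:AV}, and $v$ need not solve any equation. The starting point is that on $\partial\Omega$ the full gradient $\nabla v$ is a linear function of $\eps v$. Subtracting this function from $\nabla v$ gives a field with zero trace, so we can integrate by parts without boundary terms. Only one error term of highest order appears, and each of its products contains a tangential derivative. It is absorbed if $L$ gives a large weight to the tangential directions.

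In the second step we take a smooth almost minimizer $w$ of $J$ and solve the linear problem $v-tLv=w$. By convexity and~\eqref{eq:idea}, passing from $w$ to $v$ lowers the energy by a multiple of $t\|V(\eps v)\|_{W^{1,2}}^2$, up to terms of lower order. Since the energy cannot drop below its minimum, this norm stays bounded as $t\to0$. Apart from basic facts on Sobolev and Orlicz spaces, the proof of Theorem~\ref{thm:main} quotes only Korn's inequality and the $W^{2,q}$-solvability of scalar linear equations.

Both steps have precursors. The exchange of two derivatives behind~\eqref{eq:idea} is a global form of the integration by parts used for the normal derivatives in~\cite{SS97}, and after that in~\cite{BR20,BR22,BD23}. For pairs of linear scalar operators, inequalities like~\eqref{eq:idea} go back to Ladyzhenskaya and Sobolevskii, see~\cite{LU68}. Global integral identities are also the basis of the results of Cianchi and Maz'ya~\cite{CM19} for systems with full gradients. Proving regularity by comparison with a resolvent is an idea of Brezis and Stampacchia~\cite{BS68}, and it is related to the flow interchange technique of~\cite{MMS09}.

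Section~\ref{sec:main} fixes the setting and states the general theorem. Section~\ref{sec:basic} recalls Korn's inequality and the variational formulation. The two steps are carried out in Sections~\ref{sec:inequality} and~\ref{sec:limit}, and Theorem~\ref{thm:p} is deduced in Section~\ref{sec:power}. The Appendix proves the few facts on N-functions that we use.

\section{Setting and main result}\label{sec:main}

\subsection{Uniformly convex Orlicz spaces}

We work with the same class of integrands as~\cite{BD23}, where it is taken from~\cite{DFTW20}.

\begin{definition}[Uniform convexity]
Let $\phi\in C^1([0,\infty))\cap C^2((0,\infty))$ satisfy $\phi(0)=\phi'(0)=0$ and $\phi'>0$ on $(0,\infty)$. Its \emph{indices} $p^-$ and $p^+$ are the infimum and the supremum of $1+t\phi''(t)/\phi'(t)$ over $t>0$. We call $\phi$ a \emph{uniformly convex N-function} if $1<p^-\le p^+<\infty$.
\end{definition}

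We fix such a function and denote its conjugate by $\phi^*(s)\coloneqq\sup_{t\ge0}(st-\phi(t))$. Constants, including those hidden in $\lesssim$ and $\eqsim$, depend only on $n$, $\Omega$, $p^-$ and $p^+$, unless we say otherwise. By Lemma~\ref{lem:N}, both $\phi$ and $\phi^*$ satisfy the $\Delta_2$-condition, that is, $\phi(2t)\lesssim\phi(t)$ and $\phi^*(2t)\lesssim\phi^*(t)$. Hence the Orlicz space $L^\phi(\Omega)$ consists of the measurable $v$ with $\int_\Omega\phi(|v|)\,dx<\infty$, and it is reflexive. We write $W^{1,\phi}(\Omega)$ for the corresponding Sobolev space and $W^{1,\phi}_0(\Omega)$ for the closure of $C_c^\infty(\Omega)$ in it. The same notation is used for~$\phi^*$.

\subsection{Main result}

Repeated indices are summed from $1$ to $n$. We write $(\nabla v)_{il}=\partial_lv_i$, $(\divergence S)_i=\partial_jS_{ij}$, $P:Q=P_{ij}Q_{ij}$ and $(\xi\otimes\eta)_{il}=\xi_i\eta_l$. For $P\in\R^{n\times n}\setminus\{0\}$ let
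\begin{equation}\label{eq:AV}
A(P)\coloneqq\frac{\phi'(|P|)}{|P|}\,P,\qquad V(P)\coloneqq\sqrt{\frac{\phi'(|P|)}{|P|}}\,P,
\end{equation}
and let $A(0)=V(0)=0$. Then $A$ is the gradient of the strictly convex function $P\mapsto\phi(|P|)$, and $|V(P)|^2\eqsim\phi(|P|)$ by Lemma~\ref{lem:N}.

For $C^{2,1}$-domains the following is \cite[Theorem~2.4]{BD23}.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^n$ be a bounded $C^{1,1}$-domain, $\phi$ a uniformly convex N-function and $f\in W^{1,\phi^*}_0(\Omega)$. Let $u\in W^{1,\phi}_0(\Omega)$ be the weak solution of
\begin{equation}\label{eq:system}
-\divergence A(\eps u)=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
Then $V(\eps u)\in W^{1,2}(\Omega)$ and
\[
\|V(\eps u)\|^2_{W^{1,2}(\Omega)}\le c(n,\Omega,p^-,p^+)\int_\Omega\phi^*(|f|)+\phi^*(|\nabla f|)\,dx.
\]
\end{theorem}

The boundary condition on $f$ can be dropped as well, see Remark~\ref{rem:f}.

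\section{Basic properties of weak solutions}\label{sec:basic}

The material in this section is standard.

\subsection{Korn's inequality}

We use the following result from \cite[Theorem~6.13]{DRS10}, in which $\langle\cdot\rangle_U$ is the mean value over $U$.

\begin{proposition}[Korn inequality]\label{prop:korn}
If $U$ is a bounded John domain, for instance a ball, then every $v\in W^{1,\phi}(U)$ satisfies
\[
\int_U\phi(|\nabla v-\langle\nabla v\rangle_U|)\,dx\le c\int_U\phi(|\eps v-\langle\eps v\rangle_U|)\,dx.
\]
Here $c$ depends only on $n$, the John constant of $U$ and the $\Delta_2$-constants of $\phi$ and~$\phi^*$.
\end{proposition}

Extend $v\in W^{1,\phi}_0(\Omega)$ by zero. Then both mean values vanish on a ball containing~$\overline\Omega$. Moreover, integration along lines and Jensen's inequality give $\int\phi(|v|)\,dx\le\int\phi(\operatorname{diam}(\Omega)|\nabla v|)\,dx$. Therefore
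\begin{equation}\label{eq:korn}
\int_\Omega\phi(|v|)+\phi(|\nabla v|)\,dx\lesssim\int_\Omega\phi(|\eps v|)\,dx\qquad\text{for all }v\in W^{1,\phi}_0(\Omega).
\end{equation}
For second derivatives there is a pointwise bound:
\begin{equation}\label{eq:second}
\partial_k\partial_lv_i=\partial_k(\eps v)_{il}+\partial_l(\eps v)_{ik}-\partial_i(\eps v)_{kl},
\qquad\text{so}\qquad|\nabla^2v|\le3|\nabla\eps v|.
\end{equation}

\subsection{Weak solutions}

Let $f\in L^{\phi^*}(\Omega)$. The functional $J$ in~\eqref{eq:J} is continuous and strictly convex on $W^{1,\phi}_0(\Omega)$. Young's inequality~\eqref{eq:young} and~\eqref{eq:korn} show that it is coercive:
\begin{equation}\label{eq:coercive}
\int_\Omega\phi(|\eps v|)\,dx\le2J(v)+c\int_\Omega\phi^*(|f|)\,dx.
\end{equation}
So $J$ has a unique minimizer $u$, and $J(u)\le J(0)=0$. By convexity, $u$ is also the unique weak solution of~\eqref{eq:system}, which means that
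\begin{equation}\label{eq:weak}
\int_\Omega A(\eps u):\eps\psi\,dx=\int_\Omega f\cdot\psi\,dx\qquad\text{for all }\psi\in W^{1,\phi}_0(\Omega).
\end{equation}

\section{Global regularity}

We first define the operator $L$, then prove~\eqref{eq:idea}, and finally apply it to a minimizing sequence.

\subsection{An anisotropic Laplacian}

Since $\Omega$ is a $C^{1,1}$-domain, its outer unit normal is Lipschitz on $\partial\Omega$. We extend it to a Lipschitz field $\nu\colon\overline\Omega\to\R^n$ with $|\nu|\le1$. Set
\[
\gamma\coloneqq\min\{1,p^--1\},\qquad\Gamma\coloneqq\max\{1,p^+-1\},\qquad\Lambda\coloneqq6n^2\Gamma/\gamma,
\]
and define
\[
G\coloneqq I+\Lambda^2\big(|\nu|^2I-\nu\otimes\nu\big),\qquad L\coloneqq G_{kl}\,\partial_k\partial_l.
\]
The operator $L$ acts on vector fields componentwise. The matrix field $G$ is symmetric and Lipschitz, and it satisfies $G\ge I$ and $G\nu=\nu$. We write $|\xi|_G^2\coloneqq G\xi\cdot\xi$ for vectors $\xi$, and $|\nabla S|_G^2\coloneqq\sum_{i,j}|\nabla S_{ij}|_G^2$ for matrix fields $S$.

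\begin{lemma}\label{lem:G}
At every point of $\overline\Omega$ and for all $\xi,\eta\in\R^n$,
\[
|(\nu\cdot\xi)\eta-(\nu\cdot\eta)\xi|\le\Lambda^{-1}|\xi|_G|\eta|_G.
\]
\end{lemma}

\begin{proof}
We may assume $\nu\ne0$. Let $\xi'$ and $\eta'$ be the components orthogonal to $\nu$, so that $|\xi|_G^2=|\xi|^2+\Lambda^2|\nu|^2|\xi'|^2$. The components parallel to $\nu$ cancel on the left-hand side, which therefore equals
\[
|(\nu\cdot\xi)\eta'-(\nu\cdot\eta)\xi'|\le|\xi|\,|\nu||\eta'|+|\nu||\xi'|\,|\eta|.
\]
The Cauchy--Schwarz inequality in $\R^2$ gives the claim.
\end{proof}

\subsection{An inequality for regular vector fields}\label{sec:inequality}

\begin{proposition}\label{prop:key}
There are constants $c_0,C_0>0$ with the following property. If $v\in C^1(\overline\Omega)\cap W^{2,2}(\Omega)$ vanishes on $\partial\Omega$ and $Lv\in W^{1,2}_0(\Omega)$, then $V(\eps v)\in W^{1,2}(\Omega)$ and
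\begin{equation}\label{eq:key}
c_0\|V(\eps v)\|_{W^{1,2}(\Omega)}^2\le-\int_\Omega A(\eps v):\eps(Lv)\,dx+C_0\int_\Omega\phi(|\eps v|)\,dx.
\end{equation}
\end{proposition}

\begin{proof}
Let $E\coloneqq\eps v$. As $A$ and $V$ need not be differentiable at zero, we take $\kappa\in(0,1]$ and set
\[
\mu\coloneqq\sqrt{\kappa^2+|E|^2},\qquad a\coloneqq\frac{\phi'(\mu)}{\mu},\qquad S\coloneqq aE,\qquad F\coloneqq\sqrt a\,E.
\]
Both $S$ and $F$ are $C^1$-functions of the bounded field $E$, so they lie in $W^{1,2}(\Omega)$. For every directional derivative $\partial$ we have
\[
\partial S=a\Big(\partial E+\theta\,\frac{E:\partial E}{\mu^2}\,E\Big),\qquad\text{where}\quad1+\theta\coloneqq\frac{\mu\phi''(\mu)}{\phi'(\mu)}\in[\gamma,\Gamma].
\]
The same formula holds for $\partial F$ with $\sqrt a$ and $\theta/2$ in place of $a$ and $\theta$. Since $|E|\le\mu$, we get $\partial S:\partial E\ge\gamma a|\partial E|^2$, $|\partial S|\le\Gamma a|\partial E|$ and $|\partial F|\le\Gamma\sqrt a\,|\partial E|$. Using these bounds at each point in the directions of the eigenvectors of $G$, we obtain
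\begin{equation}\label{eq:elliptic}
G_{kl}\,\partial_kS:\partial_lE\ge\gamma a|\nabla E|_G^2,\qquad
|\nabla S|_G\le\Gamma a|\nabla E|_G,\qquad
|\nabla F|^2\le\Gamma^2a|\nabla E|_G^2.
\end{equation}

Next we use the boundary condition. On $\partial\Omega$ we have $\nabla v=\partial_\nu v\otimes\nu$. Hence $2E\nu=\partial_\nu v+(\partial_\nu v\cdot\nu)\nu$ and $\tr E=\partial_\nu v\cdot\nu$, so that
\begin{equation}\label{eq:normal}
\partial_\nu v=2E\nu-(\tr E)\nu\qquad\text{on }\partial\Omega.
\end{equation}
It follows that
\[
Z\coloneqq\nabla v-\big(2E\nu-(\tr E)\nu\big)\otimes\nu\in W^{1,2}_0(\Omega).
\]
In components, $Z_{il}=\partial_lv_i-\nu_l\,b_{irs}E_{rs}$ with coefficients $b_{irs}$ that are linear in $\nu$ and satisfy $|b_{irs}|\le3$. By~\eqref{eq:second} we have $|\nabla Z|\lesssim|\nabla E|+|E|$.

For $h\in W^{1,2}(\Omega)$ and $z\in W^{1,2}_0(\Omega)$ one has $\int_\Omega\partial_kh\,\partial_jz\,dx=\int_\Omega\partial_jh\,\partial_kz\,dx$, because for $z\in C_c^\infty(\Omega)$ both sides equal $-\int_\Omega h\,\partial_j\partial_kz\,dx$. This gives the identity on which the proof rests:
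\begin{equation}\label{eq:identity}
\int_\Omega\partial_k(G_{kl}S_{ij})\,\partial_jZ_{il}\,dx=\int_\Omega\partial_j(G_{kl}S_{ij})\,\partial_kZ_{il}\,dx.
\end{equation}
We expand it by the product rule and collect in $R$ all terms in which a derivative falls on $G$, $\nu$ or $b$. Then
\[
|R|\lesssim\int_\Omega|S||\nabla Z|+|\nabla S||E|\,dx\lesssim\int_\Omega a|E||\nabla E|_G+a|E|^2\,dx,
\]
and so
\begin{equation}\label{eq:R}
|R|\le\frac\gamma4\int_\Omega a|\nabla E|_G^2\,dx+c\int_\Omega|F|^2\,dx.
\end{equation}
In the other terms we use the symmetry of $S$ and $G_{kl}\nu_l=\nu_k$. Thus \eqref{eq:identity} becomes
\begin{equation}\label{eq:expanded}
\int_\Omega G_{kl}\,\partial_kS:\partial_lE\,dx=\int_\Omega\divergence S\cdot Lv\,dx+T+R,
\end{equation}
where
\[
T\coloneqq\int_\Omega b_{irs}\big((\nu\cdot\nabla S_{ij})\,\partial_jE_{rs}-(\nu\cdot\nabla E_{rs})\,\partial_jS_{ij}\big)\,dx.
\]
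For fixed $i,j,r,s$ the bracket is a component of the vector in Lemma~\ref{lem:G}, with $\xi=\nabla S_{ij}$ and $\eta=\nabla E_{rs}$. By~\eqref{eq:elliptic} and the choice of $\Lambda$,
\begin{equation}\label{eq:T}
|T|\le\frac{3n^2}{\Lambda}\int_\Omega|\nabla S|_G|\nabla E|_G\,dx\le\frac\gamma2\int_\Omega a|\nabla E|_G^2\,dx.
\end{equation}
We insert \eqref{eq:elliptic}, \eqref{eq:R} and~\eqref{eq:T} into~\eqref{eq:expanded} and integrate by parts, using $Lv\in W^{1,2}_0(\Omega)$. The result is
\[
\frac{\gamma}{4\Gamma^2}\int_\Omega|\nabla F|^2\,dx\le-\int_\Omega S:\eps(Lv)\,dx+c\int_\Omega|F|^2\,dx.
\]
As $\kappa\to0$, the fields $S$ and $F$ stay uniformly bounded and converge pointwise to $A(E)$ and $V(E)$. So the right-hand side converges, and $F\rightharpoonup V(E)$ in $W^{1,2}(\Omega)$. Now~\eqref{eq:key} follows from weak lower semicontinuity and $|V(E)|^2\eqsim\phi(|E|)$.
\end{proof}

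\subsection{Passage to the limit}\label{sec:limit}

Vector fields to which Proposition~\ref{prop:key} applies are provided by the linear theory. The next statement is a special case of \cite[Theorem~9.15]{GT01}, which applies because $\Omega$ is a bounded $C^{1,1}$-domain and $L$ is uniformly elliptic with coefficients in $C^0(\overline\Omega)$.

\begin{lemma}[Linear Dirichlet problem]\label{lem:linear}
Let $1<q<\infty$, $t>0$ and $w\in L^q(\Omega)$. Then the equation $v-tLv=w$ has a solution $v\in W^{2,q}(\Omega)\cap W^{1,q}_0(\Omega)$.
\end{lemma}

We will not need any estimate for this solution.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K\coloneqq\int_\Omega\phi^*(|f|)+\phi^*(|\nabla f|)\,dx$ and $q\coloneqq n+p^+$. For $t>0$ choose $w_t\in C_c^\infty(\Omega)$ with
\[
J(w_t)\le J(u)+t^2,
\]
and let $v_t\in W^{2,q}(\Omega)\cap W^{1,q}_0(\Omega)$ solve $v_t-tLv_t=w_t$ componentwise. Then $v_t\in C^1(\overline\Omega)$ and $Lv_t=(v_t-w_t)/t\in W^{1,q}_0(\Omega)$, so Proposition~\ref{prop:key} applies to $v_t$. Since $v_t\in W^{1,\phi}_0(\Omega)$, we also have
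\[
d_t\coloneqq J(v_t)-J(u)\ge0.
\]

By convexity and $w_t-v_t=-tLv_t$,
\begin{equation}\label{eq:compare}
t^2-d_t\ge J(w_t)-J(v_t)\ge-t\int_\Omega A(\eps v_t):\eps(Lv_t)\,dx+t\int_\Omega f\cdot Lv_t\,dx.
\end{equation}
In the last integral we integrate by parts, which is allowed since $f\in W^{1,q'}_0(\Omega)$. Young's inequality and~\eqref{eq:korn} give
\begin{equation}\label{eq:data}
\Big|\int_\Omega f\cdot Lv_t\,dx\Big|=\Big|\int_\Omega\partial_k(G_{kl}f)\cdot\partial_lv_t\,dx\Big|\lesssim K+\int_\Omega\phi(|\eps v_t|)\,dx.
\end{equation}
Moreover, $\int_\Omega\phi(|\eps v_t|)\,dx\le2d_t+cK$ by~\eqref{eq:coercive} and $J(u)\le0$. Using~\eqref{eq:key} and~\eqref{eq:data} in~\eqref{eq:compare}, we therefore find a constant $C_1$ with
\[
t^2-d_t\ge c_0t\,\|V(\eps v_t)\|_{W^{1,2}(\Omega)}^2-C_1t\,(K+d_t).
\]
For $t\le1/(2C_1)$ this yields
\begin{equation}\label{eq:uniform}
\frac{d_t}{2t}+c_0\|V(\eps v_t)\|_{W^{1,2}(\Omega)}^2\le C_1K+t.
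\end{equation}

In particular, $d_t\to0$ as $t\to0$. By~\eqref{eq:weak},
\[
d_t=\int_\Omega D(\eps v_t,\eps u)\,dx,\qquad D(P,Q)\coloneqq\phi(|P|)-\phi(|Q|)-A(Q):(P-Q)\ge0.
\]
Hence $D(\eps v_t,\eps u)\to0$ almost everywhere along a sequence $t\to0$. The convex function $D(\cdot,Q)$ vanishes only at $Q$, so it is bounded away from zero outside every ball around $Q$. Thus $\eps v_t\to\eps u$ and $V(\eps v_t)\to V(\eps u)$ almost everywhere along this sequence. By~\eqref{eq:uniform} the latter convergence also holds weakly in $W^{1,2}(\Omega)$, and $c_0\|V(\eps u)\|_{W^{1,2}(\Omega)}^2\le C_1K$.
\end{proof}

\begin{remark}\label{rem:f}
Theorem~\ref{thm:main} holds for every $f\in W^{1,\phi^*}(\Omega)$. The boundary values of $f$ matter only in~\eqref{eq:data}, where the additional term $\int_{\partial\Omega}f\cdot\partial_\nu v_t\,d\mathcal H^{n-1}$ appears. Put $F_t\coloneqq V(\eps v_t)$. By~\eqref{eq:normal}, Young's inequality and the trace theorem in $W^{1,1}(\Omega)$, this term is bounded by a multiple of
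\[
\int_{\partial\Omega}\phi^*(|f|)+|F_t|^2\,d\mathcal H^{n-1}\lesssim K+\int_\Omega|F_t|^2+|F_t||\nabla F_t|\,dx.
\]
Here we used $(\phi^*)'(s)\,r\lesssim\phi^*(\max\{s,r\})$. By Young's inequality the last product can be absorbed in the left-hand side of~\eqref{eq:key}, and the proof continues with $c_0/2$ in place of $c_0$.
\end{remark}

\subsection{Power growth}\label{sec:power}

It remains to specialize to~\eqref{eq:p-system} and to translate the regularity of $V(\eps u)$ into regularity of $u$. The equation plays no role in this translation.

\begin{proof}[Proof of Theorem~\ref{thm:p}]
The indices of $\phi(t)=\int_0^t(\delta+s)^{p-2}s\,ds$ belong to $\{p,2\}$, and $W^{1,\phi^*}_0(\Omega)=W^{1,p'}_0(\Omega)$. If $p\ge2$, then $\phi(t)\ge t^p/p$ and so $\phi^*(s)\le s^{p'}/p'$. If $p<2$, then $\phi(t)\ge2^{p-3}(t^p-\delta^p)$ and so $\phi^*(s)\lesssim s^{p'}+\delta^p$. Thus the estimate follows from Theorem~\ref{thm:main}. For the remaining claims let $E\coloneqq\eps u$ and $F\coloneqq V(E)\in W^{1,2}(\Omega)$.

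Let $p\le2$. Then $V^{-1}$ is of class $C^1$, and the chain rule on almost every line gives
\[
|\nabla E|\le\tfrac2p(\delta+|E|)^{\frac{2-p}2}|\nabla F|.
\]
In view of~\eqref{eq:second}, this settles $p=2$. Sobolev's embedding for $F$ shows that $E\in L^{np/(n-2)}(\Omega)$ if $n\ge3$, and that $E\in L^s(\Omega)$ for all $s<\infty$ if $n=2$. The claims for $p<2$ now follow from H\"older's inequality and~\eqref{eq:second}.

Let $p>2$. We first show $E\in W^{2/p,p}(\Omega)$. For scalar functions and $\delta=0$ this type of result is due to Mironescu~\cite{Mir15}. Let $|Q|\le|P|\neq0$ and write $V(P)=\alpha P$ and $V(Q)=\beta Q$ with $\alpha\ge\beta\ge0$. Then
\[
2(V(P)-V(Q)):(P-Q)=(\alpha+\beta)|P-Q|^2+(\alpha-\beta)(|P|^2-|Q|^2)\ge\alpha|P-Q|^2.
\]
Since $\alpha\ge|V(P)|^{1-2/p}$, we get $|P-Q|^p\le2^p|V(P)|^{2-p}|V(P)-V(Q)|^p$. Extend $F$ to $W^{1,2}(\R^n)$ and set $m(x,\omega)\coloneqq\sup_{h>0}\frac1h\int_0^h|\nabla F(x+s\omega)|\,ds$ for $\omega\in\mathbb S^{n-1}$. By symmetry it suffices to consider pairs $x$ and $y=x+h\omega$ with $|E(y)|\le|E(x)|$. Almost all of them satisfy $|F(x)-F(y)|\le2\min\{|F(x)|,h\,m(x,\omega)\}$. Therefore
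\begin{align*}
\int_\Omega\int_\Omega\frac{|E(x)-E(y)|^p}{|x-y|^{n+2}}\,dy\,dx
&\lesssim\int_{\mathbb S^{n-1}}\int_{\{F\ne0\}}\int_0^\infty\frac{\min\{|F|,hm\}^p}{|F|^{p-2}\,h^3}\,dh\,dx\,d\omega\\
&\le\Big(\frac1{p-2}+\frac12\Big)\int_{\mathbb S^{n-1}}\int_{\R^n}m^2\,dx\,d\omega,
\end{align*}
which is finite by the one-dimensional maximal theorem.

To pass from $E$ to $\nabla u$, we use that $\Omega$ is of class $C^1$. For $x\in\Omega$ and $r<r_0(\Omega)$ the set $U=\Omega\cap B_r(x)$ is star-shaped with respect to a ball of radius $r/8$, so its John constant is bounded uniformly. Proposition~\ref{prop:korn} for $t\mapsto t^p$ gives
\[
\int_U\int_U|\nabla u(y)-\nabla u(z)|^p\,dy\,dz\lesssim\int_U\int_U|E(y)-E(z)|^p\,dy\,dz.
\]
Integrate this with respect to $r^{-2n-3}\,dx\,dr$ over $\Omega\times(0,r_0)$. By Fubini's theorem both sides become integrals over $\Omega\times\Omega$ with the same kernel. This kernel is $\lesssim|y-z|^{-n-2}$ everywhere and $\eqsim|y-z|^{-n-2}$ for $|y-z|<r_0/4$. Since $\nabla u\in L^p(\Omega)$, we conclude that $\nabla u\in W^{2/p,p}(\Omega)$.
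\end{proof}

\begin{remark}\label{rem:wording}
Let $p<2$. In \cite[Theorem~1.1]{BD23} the estimate is stated without $\delta^p$, and the exponent $\frac{np}{n+p-2}$ is not restricted to $n\ge3$.

For $\delta>0$ an additive term is necessary. Indeed, $|A(P)|^2\le\delta^{p-2}|V(P)|^2$ implies $\|f\|_{W^{-1,2}}^2\le\delta^{p-2}\|V(\eps u)\|_{L^2}^2$. As $p'>2$, a bound by $c\|f\|_{W^{1,p'}}^{p'}$ alone fails for the data $\lambda f$ with $f\neq0$ and $\lambda\to0$.

For $n=2$ the exponent equals $2$, but $V(\eps v)\in W^{1,2}$ does not imply $v\in W^{2,2}$, as $v(x)=x\,|\log|x||^{1/2}$ near the origin shows. We make no claim about this endpoint for solutions.
\end{remark}

\appendix
\section{Uniformly convex N-functions}

\begin{lemma}\label{lem:N}
Let $\phi$ be a uniformly convex N-function. Then for all $t\ge0$
\begin{equation}\label{eq:indices}
p^-\phi(t)\le t\phi'(t)\le p^+\phi(t),\qquad(p^+)'\phi^*(t)\le t(\phi^*)'(t)\le(p^-)'\phi^*(t).
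\end{equation}
In particular, $\phi(2t)\le2^{p^+}\phi(t)$ and $\phi^*(2t)\le2^{(p^-)'}\phi^*(t)$. For $q\ge p^+$ and bounded $\Omega$ we have $L^q(\Omega)\hookrightarrow L^\phi(\Omega)$ and $L^{\phi^*}(\Omega)\hookrightarrow L^{q'}(\Omega)$. Finally, for $s,t\ge0$ and $0<\lambda\le1$,
\begin{equation}\label{eq:young}
st\le\lambda\phi(t)+\lambda^{-(p^-)'}\phi^*(s).
\end{equation}
\end{lemma}

\begin{proof}
Integrating $p^-\phi'\le(t\phi')'\le p^+\phi'$ gives the first part of~\eqref{eq:indices}. The function $\phi'$ is an increasing bijection of $[0,\infty)$, and for $s=\phi'(t)$ we have $\phi^*(s)=st-\phi(t)$ and $(\phi^*)'(s)=t$. This turns the first part into the second.

By~\eqref{eq:indices}, the functions $t^{-p^+}\phi(t)$ and $t^{-(p^-)'}\phi^*(t)$ are non-increasing, and $t^{-(p^+)'}\phi^*(t)$ is non-decreasing. The $\Delta_2$-conditions and the embeddings follow. So does~\eqref{eq:young}, because $st\le\phi(\lambda t)+\phi^*(s/\lambda)$ and $\phi(\lambda t)\le\lambda\phi(t)$.
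\end{proof}

\end{document}
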